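# Representative families from a random line

Claude

*Autonomous unpublished manuscript*

## Abstract

Fomin, Lokshtanov, Panolan and Saurabh showed how to compute, for $t$ sets of size $p$ over an $n$-element universe, a $q$-representative subfamily of size $x^{-p}(1-x)^{-q}2^{o(k)}$ in time $t(1-x)^{-q}2^{o(k)}\log n$. Here $k=p+q$ and $0<x<1$ is arbitrary. Their proof finds a separating collection by exhaustive search and then transforms it five times.

We give a short, self-contained proof, including the weighted version. It uses one explicit formula and the inequalities of Markov and Chebyshev. It also lowers the overhead from $2^{O(k/\log\log k)}$ to $2^{O(\sqrt k\log k)}$. We include a brief proof of their companion theorem on linear matroids.

## 1. Introduction

Let $\mathcal A$ be a family of $p$-element sets. Say that $A$ *fits* $B$ if $A\cap B=\emptyset$. When a matroid is given, we also require $A\cup B$ to be independent.

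A subfamily $\widehat{\mathcal A}\subseteq\mathcal A$ is *$q$-representative* if, whenever $|B|\le q$ and some $A\in\mathcal A$ fits $B$, some $\widehat A\in\widehat{\mathcal A}$ fits $B$. If the members of $\mathcal A$ have weights, the subfamily is *min* (or *max*) *$q$-representative* if $\widehat A$ can always be chosen no heavier (or no lighter) than $A$.

Throughout, $t=|\mathcal A|$ and $k=p+q$. We assume $p,q\ge1$, since otherwise one set of best weight suffices.

**Theorem A (set systems).** Given $\mathcal A$, $q$ and $0<x<1$, one can deterministically compute a $q$-representative subfamily of size at most
$$x^{-p}(1-x)^{-q}\,2^{O(\sqrt k\log k)}$$
in time
$$t\,(1-x)^{-q}\,2^{O(\sqrt k\log k)}.$$
The implied constants are absolute. For nonnegative integer weights at most $W$, a min or max $q$-representative subfamily costs an additional $O(t\log t\log W)$ time for sorting.

We use a word RAM with words of $\Theta(\log(n+t))$ bits, where $n$ is the size of the universe. If comparing two elements of the universe is charged $\log n$, the time grows by at most that factor.

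**Theorem B (linear matroids).** Let a matroid of rank $k=p+q$ be given by a matrix with $k$ rows over a field, and let $\mathcal A$ consist of independent $p$-sets. One can compute a (min or max) $q$-representative subfamily of size at most $\binom kp$ with
$$O\Big(t\tbinom kp p^\omega+t\tbinom kp^{\omega-1}\Big)$$
field operations. Here $\omega>2$ is any constant such that $m\times m$ matrices can be multiplied in $O(m^\omega)$ operations.

Theorem A implies Theorem 2 of Fomin, Lokshtanov, Panolan and Saurabh [6] and its weighted form, Theorem 6, which they introduce as their main theorem. Theorem B is their Theorems 1 and 3. All numbering refers to the arXiv version of [6].

### Previous work

Representative families of size $\binom kp$ exist by theorems of Bollobás [3] for sets and Lovász [13] for linear matroids. Monien [15] and Marx [14] gave earlier, slower algorithms.

Theorem A with overhead $2^{O(k/\log\log k)}$ and a factor $\log n$ in the time is due to [6, 7]. Shachnai and Zehavi [19] found the trade-off in $x$ independently. These are the simplest proofs I know, and all three use the same construction. They prove that a *separating collection* exists, find a tiny one by exhaustive search, and enlarge it by alternating hashing and splitting.

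There are related constructions of universal sets [16] and cover-free families [4]. Their size bounds alone do not give the running time in Theorem A, for which one must quickly list members containing a given set.

Nederlof [17] recently gave a dynamic data structure with operation time $2^{k+O(\sqrt k\log^2k)}\log n$, which improves the application to $k$-Path. It stores an implicit representation and does not give the trade-off in Theorem A.

### What is new

The contribution is the proof of Theorem A, together with its sharper bounds. Two changes remove most of the earlier machinery.

1. **Try every seed instead of searching for a good family.** The earlier proofs look for one small family that works for all pairs $(A,B)$. The repeated hashing and splitting make that search affordable. We generate families from a short seed and try all seeds. Then it is enough that each single pair has a good seed. We also need no worst-case bound on the number of members containing a set: if a seed is expensive for a set, we skip the set for that seed.

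2. **Work in batches.** A batch involves only $2^{O(k\log k)}$ elements. Evaluating polynomials is then an adequate hash, and the output size never depends on $n$.

The individual tools are classical. Hashing followed by cutting into intervals comes from Naor, Schulman and Srinivasan [16], and $\sqrt k$ blocks are also used in [12, 17]. The marking rule is from [6]. Limited independence from polynomials goes back to Joffe [10], and sampling along a random line is due to Chor and Goldreich [5]. Reusing one seed for all blocks is in the spirit of Nisan [18]. We prove all the properties we need.

The known proof of Theorem B is already short, and I claim no new algebra for it. Section 4 gives Lovász's argument in the framework of Section 2, so that both theorems are covered.

## 2. Essential sets and batches

Arrange $\mathcal A$ in a list. Sort it by increasing weight for the min version and by decreasing weight for the max version.

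Call a member $A$ of a list *essential* if there is a set $B$ with $|B|\le q$ such that $A$ is the first member that fits $B$. We call $B$ a *witness* for $A$. A sublist containing all essential members is (min or max) $q$-representative, so weights play no further role.

An *$M$-pruner* is a procedure that takes a list of at most $2M$ sets and returns a sublist of at most $M$ sets containing all its essential members.

**Lemma 1.** Fewer than $t/M$ calls to an $M$-pruner reduce a list of $t\ge1$ sets to at most $M$ sets without losing an essential member.

*Proof.* While more than $M$ sets remain, prune the first $2M$ of them, or all of them if there are fewer. An essential member is essential in every sublist containing it, so it is never discarded. Every call except possibly the last discards at least $M$ sets. If there are $c\ge1$ calls, then $t-(c-1)M>M$, so $c<t/M$. ∎

It remains to build a pruner for each theorem.

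## 3. Proof of Theorem A

The underlying idea is as follows. Suppose $A$ has witness $B$, and a set $F$ contains $A$ and avoids $B$. Then $A$ is the first member of the list contained in $F$. A random set $F$ of density $x$ has this property with probability at least $x^p(1-x)^q$. We assemble such sets from about $\sqrt k$ pieces, so that those containing $A$ form a Cartesian product, which is easy to list.

### 3.1 Parameters

Let $s=\lceil\sqrt k\rceil\le k$. By Bertrand's postulate, choose a prime $P$ with $6k^3<P\le12k^3$. Since $k\ge2$, we have $12s^2\le P$. Identify $\mathbb F_P$ with $\{0,\dots,P-1\}$.

Round $x$ to $y=\lceil x(P-1)\rceil/P$. Both $y$ and $1-y$ are at least $1/P$. Moreover,
$$y\ge(1-1/P)\,x,\qquad 1-y\ge(1-1/P)(1-x).$$
Put
$$M=\big\lfloor P^{5s+3}\,y^{-p}(1-y)^{-q}\big\rfloor,\qquad D=P^s(1-y)^{-q}.$$

We will build an $M$-pruner that runs in time $MDP^{O(s)}$. Lemma 1 then gives size $M$ and time $tDP^{O(s)}$. These are the bounds of Theorem A, because $(1-1/P)^k\ge\frac12$ and $P^{O(s)}=2^{O(\sqrt k\log k)}$.

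### 3.2 A random line

Let $\mathbb K$ be the field with $P^{s+1}$ elements. Represent its elements as polynomials of degree at most $s$ over $\mathbb F_P$, multiplied modulo an irreducible polynomial of degree $s+1$. Trial division finds such a modulus in time $P^{O(s)}$.

Enumerate $\mathbb K$ as $\gamma_1,\gamma_2,\dots$. A *seed* $(\alpha,\beta)\in\mathbb K^2$ defines polynomials $f_j$ and sets $F_j$ by
$$f_j=\alpha+\gamma_j\beta\in\mathbb K,\qquad F_j=\{v\in\mathbb F_P: f_j(v)<yP\}.\tag{1}$$

For nonnegative integers $a,b$ with $a+b\le s$, put $N(a,b)=\lceil3s\,y^{-a}(1-y)^{-b}\rceil$. Then
$$N(a,b)\le4s\,y^{-a}(1-y)^{-b}\le P^{s+1},\tag{2}$$
so $F_j$ is defined for all $j\le N(a,b)$.

**Lemma 2.** Let $X,Y\subseteq\mathbb F_P$ be disjoint sets of sizes $a,b$, with $a+b\le s$. For a uniformly random seed, each of the following statements fails with probability at most $1/(3s)$.

* (i) Some $j\le N(a,b)$ satisfies $X\subseteq F_j$ and $Y\cap F_j=\emptyset$.
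* (ii) At most $P(1-y)^{-b}$ indices $j\le N(a,b)$ satisfy $X\subseteq F_j$.

*Proof.* For $j\ne j'$, the map $(\alpha,\beta)\mapsto(f_j,f_{j'})$ is a bijection of $\mathbb K^2$. So the $f_j$ are uniform and pairwise independent. By interpolation, the values of any one $f_j$ on $X\cup Y$ are uniform and independent.

Let $Z$ count the indices satisfying (i). It is a sum of pairwise independent indicators, with mean $\mu=N(a,b)\,y^a(1-y)^b\ge3s$. Its variance is therefore at most $\mu$. Chebyshev's inequality gives $\Pr[Z=0]\le1/\mu\le1/(3s)$.

The count in (ii) has mean $N(a,b)\,y^a\le4s(1-y)^{-b}$. By Markov's inequality, (ii) fails with probability at most $4s/P\le1/(3s)$. ∎

### 3.3 The pruner

We are given a list of at most $2M$ sets. Their union $U$ satisfies
$$|U|\le2pM\le P^{5s+4+k}\le P^{8k}.$$
Number the elements of $U$ from $0$. Read the base-$P$ digits of the number of $u$ as the coefficients of a polynomial $\ell_u$ over $\mathbb F_P$. These polynomials are distinct and have degree less than $8k$. For $z\in\mathbb F_P$, define $h_z(u)=\ell_u(z)$.

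Run one *round* for every choice of

* a point $z\in\mathbb F_P$;
* a partition of $\{0,\dots,P-1\}$ into consecutive, possibly empty intervals $I_1,\dots,I_s$;
* nonnegative integers $a_i,b_i$ for $1\le i\le s$, with $a_i+b_i\le s$, $\sum a_i=p$ and $\sum b_i\le q$;
* a seed $(\alpha,\beta)$.

> **Round.** Put $N_i=N(a_i,b_i)$. Create a table of unmarked cells indexed by $[N_1]\times\dots\times[N_s]$. Process each set $A$ in list order:
>
> 1. For each $i$, compute $L_i(A)=\{j\le N_i: h_z(A)\cap I_i\subseteq F_j\}$. The *box* of $A$ is $L_1(A)\times\dots\times L_s(A)$.
> 2. If $\prod_i|L_i(A)|>D$, skip $A$.
> 3. Otherwise mark every cell of the box. *Select* $A$ if one of these cells was previously unmarked.

Return the sets selected in at least one round, in their original order.

### 3.4 Every essential set is selected

Let $A$ be essential with witness $B$. Replacing $B$ by $B\cap U$, we may assume $B\subseteq U$. We exhibit a round that selects $A$.

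Two distinct polynomials $\ell_u$ agree at fewer than $8k$ points, and $\binom k2\cdot8k<P$. So we can choose $z$ such that $h_z$ is injective on $A\cup B$.

Since $k\le s^2$, we can choose the intervals so that each contains at most $s$ points of $h_z(A\cup B)$. Put
$$X_i=h_z(A)\cap I_i,\qquad Y_i=h_z(B)\cap I_i,\qquad a_i=|X_i|,\qquad b_i=|Y_i|.$$

Apply Lemma 2 to the $s$ pairs $(X_i,Y_i)$. The total failure probability is at most $2s/(3s)<1$. So we can choose one seed for which (i) and (ii) hold for every $i$.

Consider the round given by these choices. By (ii), the box of $A$ has at most $\prod_iP(1-y)^{-b_i}\le D$ cells, so $A$ is not skipped. By (i), the box contains a cell $(j_1,\dots,j_s)$ with $Y_i\cap F_{j_i}=\emptyset$ for every $i$.

Every earlier set $A'$ contains an element $u\in B$. Its image $h_z(u)$ lies in some $Y_i$, and hence outside $F_{j_i}$. Thus $j_i\notin L_i(A')$, and the cell is not in the box of $A'$. The cell is therefore still unmarked when $A$ is processed, and $A$ is selected.

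### 3.5 Size and time

For each $i$, the triple $(|I_i|,a_i,b_i)$ has at most $(P+1)(s+1)^2\le P^2$ possible values. The number of rounds is therefore at most
$$P\cdot P^{2s}\cdot P^{2s+2}=P^{4s+3}.$$
By (2) and $4s\le P$, each table has at most $P^sy^{-p}(1-y)^{-q}$ cells. So all the tables together have at most $M$ cells. Every selection marks a new cell, so at most $M$ sets are returned.

Numbering $U$ by sorting takes time $Mk^{O(1)}$, because $\log M=O(k\log k)$. Creating all the tables takes the same time.

For one set in one round, step 1 takes time $P^{O(s)}$ by testing every $j\le N_i\le P^{s+1}$. Step 3 visits at most $D$ cells, at cost $k^{O(1)}$ each. There are at most $2M$ sets and $P^{O(s)}$ rounds, so the total time is $MDP^{O(s)}$.

This is the pruner required in Section 3.1, and Theorem A follows. ∎

## 4. Proof of Theorem B

We use fast Gaussian elimination in the following standard form [8, 9]. With $O(m^\omega)$ field operations one can compute an $m\times m$ determinant. With the same number one can find those columns of an $m\times2m$ matrix that are not in the span of earlier columns.

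Put $M=\binom kp$, and identify each set with its matrix of columns. Let $v_A$ be the vector of all $M$ minors of order $p$ of the $k\times p$ matrix $A$.

Given at most $2M$ sets, keep those $A$ for which $v_A$ is not in the span of the earlier vectors. This keeps at most $M$ sets and costs $O(M^2p^\omega+M^\omega)$ operations.

Let $A$ be essential with witness $B$. Enlarge $B$, keeping it disjoint from $A$, until $A\cup B$ is a basis. Then $|B|=q$, and still no earlier set fits $B$. Hence $\det[A\mid B]\ne0$, while $\det[A'\mid B]=0$ for every earlier $A'$.

By Laplace expansion along the first $p$ columns, $\det[X\mid B]$ is a linear function of $v_X$. This function vanishes on all the earlier vectors but not on $v_A$. So $v_A$ is outside their span, and $A$ is kept.

The procedure is therefore an $M$-pruner. Lemma 1 gives $O(tMp^\omega+tM^{\omega-1})$ operations in total. ∎

This version dispenses with the basis-exchange argument of [6] and the minimum-weight basis routine of [2]. The argument that the first fitting set survives is also used, for example, in [11].

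## 5. Comparison with the earlier proof of Theorem A

| Task | In [6] | Here |
|---|---|---|
| Family for one block | Existence for all pairs, Chernoff bounds and exhaustive search (Lemma 4.3) | Formula (1), analysed for one pair |
| Combining blocks | Three universe reductions and two splittings, tracking six parameters through each (Lemmas 4.2, 4.4, 4.5) | One hash and one split |
| Hash functions | Perfect hash families cited from [1] | Polynomial evaluation |
| Removing $n$ from the size and setup time | Lemmas 4.7 and 4.8, then repeated halving | Lemma 1 |
| $x$ near $0$ or $1$ | Two separate constructions | No separate case |
| Overhead | $2^{O(k/\log\log k)}$ | $2^{O(\sqrt k\log k)}$ |

We do not construct the separating collections of [6, Lemma 4.2], since the theorem does not need them. The applications in [6] use the representative-family theorems as black boxes and are unaffected.
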